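\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{xspace}
\usepackage{enumerate}
\usepackage{url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcounter{claim}
\renewcommand{\theclaim}{\Alph{claim}}
\newenvironment{claim}{\refstepcounter{claim}%
\par\medskip\noindent{\it Claim~\theclaim.~}}{\par\smallskip}
\newenvironment{subproof}{\par\noindent{\sl Proof of Claim~\theclaim.~}}%
{$\,\triangleleft$\par\medskip}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\WL}[1]{\ensuremath{#1\text{-}\mathrm{WL}}\xspace}
\newcommand{\kwl}{\WL k}
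\newcommand{\col}[2]{\mathrm{WL}_{#1}(#2)}
\newcommand{\baru}{{\bar u}}
\newcommand{\barv}{{\bar v}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\Sum}{\mathsf{S}}

\title{The Weisfeiler-Leman Algorithm\\ and Vertex-Transitivity in Prime Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph can be vertex-transitive only if the $k$-dimensional Weis\-fei\-ler-Leman
algorithm (\kwl) gives all of its vertices the same color. Fuhlbrück, Köbler,
Ponomarenko, and Verbitsky showed that no fixed $k$ makes this condition sufficient
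in general, and asked whether some fixed $k$ does for graphs with a prime number $p$
of vertices. We prove that $k=4$ does. Since $k=2$ does not, the least such dimension
is 3 or 4. We leave open which, but show that $k=3$ suffices whenever certain counts of
octahedra are divisible by $p$. The proof yields a similar criterion for
arc-transitivity, an analog of Burnside's theorem on groups of prime degree for coherent
configurations, and the schemes conjecture of Ivanyos, Karpinski, and Saxena
for a prime number of points.
\end{abstract}

\section{Introduction}\label{s:intro}

The $k$-dimensional Weisfeiler-Leman algorithm (\kwl), introduced for $k=2$ in
\cite{WLe68}, colors the $k$-tuples of vertices of a graph $G$ in an
isomorphism-invariant way. It is best known as an isomorphism test. This test is
incomplete for every fixed $k$ \cite{CaiFI92}, but it succeeds on many classes
of graphs and is used in Babai's quasipolynomial-time algorithm \cite{Babai16}.
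The coloring also carries information about the symmetries of a single graph,
because tuples in the same orbit of $\aut(G)$ receive the same color.

Fuhlbrück, Köbler, Ponomarenko, and Verbitsky \cite{FKPV} studied how much
symmetry can be certified in this way. Here we show that, on a prime number of vertices,
dimension 4 is enough: if \WL4 sees no difference between the vertices, then
the automorphisms that would explain this exist.

\paragraph{Vertex-transitivity.}
If $G$ is vertex-transitive, then \kwl \emph{does not split the diagonal} on $G$,
that is, all tuples $(u,\ldots,u)$ get the same color. By
\cite[Theorem 4.1]{FKPV}, the converse fails for graphs with $n$ vertices
whenever $16$ divides $n$ and $k\le0.01\sqrt n$. For a prime number $p$ of vertices,
\cite[Theorem 3.1]{FKPV} characterizes vertex-transitivity by three conditions.
The first is that \WL2 does not split the diagonal. The other two prescribe the
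outdegrees of the color classes computed by \WL2 on $G$ and on each copy of $G$ with one
individualized vertex. The authors ask \cite[Section 7]{FKPV}, as an apparently hard
question, whether the first condition alone suffices in some fixed dimension.

Our main result, Theorem \ref{thm:p}, answers this question:
\begin{quote}
\emph{A graph with a prime number of vertices is vertex-transitive if and only if
\WL4 does not split the diagonal on it.}
\end{quote}
The statement is false for \WL2 \cite[Remark 3.6]{FKPV}, so the dimension
is within one of the optimum. We do not settle the case of \WL3. We prove, however,
that the fourth dimension is needed in our argument for one purpose only, namely to ensure that
the number of octahedra with prescribed colors on four faces is divisible by $p$.

The earlier results known to us assume either a large dimension, a small valency, or
the symmetry that is to be proved. If \WL2 does not split the diagonal, its color classes
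form an association scheme. Hanaki and Uno \cite{HanakiU06} proved that a scheme on $p$
points is commutative and that all its irreflexive relations have the same valency $d$.
Their theorem implies that, in a nontrivial scheme, any two points are distinguished by at least half
of all points \cite{MP2012}, and a standard argument \cite{Babai81} then shows that
dimension $O(\log p)$ suffices. Dimension 2 suffices when $d$ is small: improving on
Muzychuk and Ponomarenko \cite{MP2012}, Chen and Ponomarenko \cite{ChenP17} showed that the
scheme comes from a transitive group if $p>1+6d(d-1)^2$. This says nothing
about strongly regular graphs, for which $d=(p-1)/2$.
Ponomarenko \cite{Pon22} proved that \WL3 identifies every circulant graph of prime power
order. Recently, Chen, Ren, and Ponomarenko \cite{ChenRP26} proved that a ternary
coherent configuration of prime degree with a nontrivial binary projection comes from a group,
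provided that it has a regular cyclic group of automorphisms. In both of these results a
circulant is given in advance. Our task is to exclude a highly regular graph that does not
resemble any circulant.

We deduce Theorem \ref{thm:p} from Theorem \ref{thm:cc}, which is a group-free analog of
Burnside's theorem that a transitive group of prime degree is 2-transitive or affine.
The proof works modulo $p$. The adjacency algebra of the scheme is then generated by one
nilpotent matrix $x$. We consider the functions on triples of vertices that are constant
on the color classes and are annihilated by $x$ in one argument. They form a space of dimension
at most $p$, and equality means that any two vertices distinguish all the others.
We construct an operator on this space that satisfies a commutation relation with $x$,
and we use its iterates to produce $p$ independent functions.

The use of invariant functions with values in $\fp$ goes back to Wielandt \cite{Wielandt69}.
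Our operator is modeled on ideas from the modular representation theory of groups:
Feit's use of tensor products \cite{Feit66}, the trace argument of Benson and Carlson
\cite{BensonC86}, and Higman's criterion for projectivity \cite{Higman54}.
As no group is available, none of these results is applied. Apart from standard algebra,
the only outside input to Theorem \ref{thm:cc} is the commutativity theorem of Hanaki and Uno.

\paragraph{Arc-transitivity and regularity.}
In Section \ref{s:at} we show that a graph of prime order without isolated vertices is
arc-transitive exactly when \WL4 does not split its adjacency relation. We also show that
the regularity hierarchy of \cite[Section 6]{FKPV}, which is infinite in general,
collapses at level 4 on graphs of prime order.

\paragraph{The schemes conjecture.}
In their work on polynomial factoring, Ivanyos, Karpinski, and Saxena \cite{IKS09}
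conjectured that, for some constant $m$, every homogeneous antisymmetric $m$-scheme contains
a matching. They proved this for schemes that come from groups, and in general
$m\ge\log_2n$ suffices on $n$ points. Arora, Ivanyos, Karpinski, and Saxena \cite{AIKS14}
obtained better bounds for prime $n$ when the scheme has many binary relations.
In Section \ref{s:schemes} we prove the conjecture for all prime $n$, with $m=5$.

\section{Notation and definitions}\label{s:wl}

Graphs are finite, simple, and undirected. For a tuple $\baru\in V^k$ and $w\in V$, we write
$\baru_i^w$ for the result of replacing the $i$-th entry of $\baru$ by $w$.
For a map $\sigma$ from $\{1,\ldots,k\}$ to itself, let
$\baru^\sigma=(u_{\sigma(1)},\ldots,u_{\sigma(k)})$.
The symbols $\fp$, $\zp$, and $\qp$ stand for the field with $p$ elements, the ring of
$p$-adic integers, and the field of $p$-adic numbers. The rows and columns of all matrices are
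indexed by $V$. The identity matrix is $I$, and the all-ones matrix is $J$.

\paragraph{The Weisfeiler-Leman algorithm.}
Let $k\ge2$ and let $G$ be a graph on $V$. The initial color of $\baru\in V^k$ records which
entries of $\baru$ are equal and which are adjacent. In a refinement round, the current color
$\chi(\baru)$ is supplemented with the multiset of the vectors
$(\chi(\baru_1^w),\ldots,\chi(\baru_k^w))$ over all $w\in V$. Once the color partition
stops changing, \kwl outputs the coloring, which we denote by $\col kG$.
A tuple of length less than $k$ gets the color of the $k$-tuple obtained by repeating
its last entry. All colors are preserved by $\aut(G)$.

We say that \kwl \emph{does not split the diagonal} if all vertices have the same
color, and that it \emph{does not split the adjacency relation} if all ordered pairs of adjacent
vertices have the same color.

\section{Vertex-transitivity on a prime number of vertices}\label{s:vt}

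We state the result together with its refinement for dimension 3, which uses the following counts.

\begin{definition}\label{def:oct}
Let $C_1,C_2,C_3,C_4$ be classes, not necessarily distinct, of a partition of $V^3$. The corresponding
\emph{octahedral number} is the number of tuples $(s,t,u,v,w,z)\in V^6$ such that
$$
(w,s,t)\in C_1,\quad (v,s,z)\in C_2,\quad (v,w,u)\in C_3,\quad (u,z,t)\in C_4.
$$
\end{definition}

The four triples are alternate faces of an octahedron whose pairs of opposite corners are
$\{t,v\}$, $\{s,u\}$, and $\{w,z\}$.

\begin{theorem}\label{thm:p}
Let $G$ be a graph with a prime number $p$ of vertices. The following conditions are equivalent.
\begin{enumerate}
\item\label{item:1} $G$ is vertex-transitive.
\item\label{item:2} \WL4 does not split the diagonal on $G$.
\item\label{item:3} \WL3 does not split the diagonal on $G$, and all octahedral
numbers of $\col3G$ are divisible by $p$.
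\end{enumerate}
\end{theorem}

In Condition \ref{item:2} the dimension cannot be lowered to 2. Indeed, \WL2 does not split the diagonal
on a strongly regular graph, and there are strongly regular graphs with 29 vertices that
are not vertex-transitive \cite[Remark 3.6]{FKPV}.

The next subsection translates the problem into the language of coherent configurations.
Theorem \ref{thm:p} is derived in Subsection \ref{ss:proof-p}.

\subsection{Coherent configurations}\label{ss:ccs}

Let $k\ge2$. A \emph{$k$-ary coherent configuration} on $V$ is a partition $\cX$ of $V^k$ with the three
properties below, where $\baru\sim\barv$ means that the tuples lie in the same class.
\begin{enumerate}[(A)]
\item\label{item:A} If $\baru\sim\barv$ and $u_i=u_j$, then $v_i=v_j$.
\item\label{item:B} If $\baru\sim\barv$, then $\baru^\sigma\sim\barv^\sigma$ for every map $\sigma$.
\item\label{item:C} For any classes $C_1,\ldots,C_k$, the number of $w\in V$ such that
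$\baru_i^w\in C_i$ for all $i$ depends only on the class of $\baru$.
\end{enumerate}
It is well known that the color classes of $\col kG$ form such a configuration; see
\cite{Babai16,ChenRP26}.

For $m\le k$, we partition $V^m$ by repeating the last entry, as above, and call the result the
\emph{$m$-ary projection} of $\cX$. A function on $V^m$ with values in a commutative ring is
\emph{invariant} if it is constant on each class. By Property (\ref{item:B}), invariance
survives permuting, identifying, and adding variables, as long as there are at most $k$ of them.
The next rule will be used constantly.

\begin{lemma}\label{lem:sum}
Let $1\le m\le k$. Suppose that $g(u_1,\ldots,u_m,w)$ is a product of invariant functions, each
involving at most $k$ of these variables. Then $\sum_{w\in V}g(u_1,\ldots,u_m,w)$ is an
invariant function of $u_1,\ldots,u_m$.
\end{lemma}

\begin{proof}
Extend $(u_1,\ldots,u_m)$ to a $k$-tuple $\baru$ by repeating $u_m$. A factor that does not
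involve $w$ is determined by the class of $\baru$. A factor that involves $w$ uses at most $k-1$
positions of $\baru$, so it is determined by the class of $\baru_i^w$ for some $i$.
Now group the points $w$ by the classes of $\baru_1^w,\ldots,\baru_k^w$ and apply
Property~(\ref{item:C}).
\end{proof}

In particular, for $m\ge2$ the $m$-ary projection is itself a coherent configuration.
We call $\cX$ \emph{homogeneous} if all points lie in one class. Its binary projection
is then an \emph{association scheme}. A homogeneous configuration is \emph{nontrivial} if the
pairs of distinct points fall into at least two classes.

\begin{lemma}\label{lem:oct}
Let $\cX$ be a homogeneous $k$-ary coherent configuration on $V$, where $k\ge4$.
Then all octahedral numbers of its ternary projection are divisible by $|V|$.
\end{lemma}

\begin{proof}
Fix classes $C_1,\ldots,C_4$. Let $f(s,u,w,z)$ be the number of points $t$ with $(w,s,t)\in C_1$ and
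$(u,z,t)\in C_4$. Let $g(s,u,w,z)$ be the number of points $v$ with $(v,s,z)\in C_2$ and $(v,w,u)\in C_3$.
The octahedral number is the sum of $fg$ over $V^4$. By Lemma \ref{lem:sum}, the functions $f$
and $g$ are invariant, and hence so is $\sum_{u,w,z}fg$ as a function of $s$.
By homogeneity, this function is constant.
\end{proof}

The following theorem is the core of the paper. Its proof takes Section~\ref{s:cc}.

\begin{theorem}\label{thm:cc}
Let $\cX$ be a nontrivial homogeneous ternary coherent configuration on a set $V$ of prime
size $p$. Suppose that all octahedral numbers of $\cX$ are divisible by $p$. Then:
\begin{enumerate}[\bf 1.]
\item For any distinct $s,t\in V$, the triples $(s,t,w)$, $w\in V$, lie in pairwise
different classes.
\item The group of all permutations of $V$ that preserve each class of pairs acts transitively
on each class of pairs and, in particular, on $V$.
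\end{enumerate}
\end{theorem}

Combining it with Lemma \ref{lem:oct}, we obtain a statement without the divisibility assumption.

\begin{corollary}\label{cor:cc}
Both conclusions of Theorem \ref{thm:cc} hold for every nontrivial homogeneous $k$-ary coherent
configuration with $k\ge4$ on a prime number of points.
\end{corollary}

\begin{remark}
Apply the corollary to the orbits on $V^4$ of a transitive group of degree $p$ that is not 2-transitive.
Part 1 says that its two-point stabilizers are trivial. The order of the group is then less than $p^2$,
so its Sylow $p$-subgroup is normal and the group is affine. This is Burnside's theorem.
\end{remark}

\subsection{Proof of Theorem \ref{thm:p}}\label{ss:proof-p}

\paragraph{Necessity.}
Let $G$ be vertex-transitive. Since automorphisms preserve colors, the diagonal is not split in any
dimension. For the same reason, the number of tuples in Definition \ref{def:oct} with a given
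entry $s$ does not depend on $s$, so each octahedral number is a multiple of $p$.
Thus, Conditions \ref{item:2} and \ref{item:3} hold.

\paragraph{Sufficiency.}
Complete and empty graphs are vertex-transitive, so assume that $G$ is neither.
Adjacent and non-adjacent pairs always have different colors. Hence, under Condition \ref{item:2},
the configuration $\col4G$ is homogeneous and nontrivial, and Corollary \ref{cor:cc} applies.
Under Condition \ref{item:3}, Theorem \ref{thm:cc} applies to $\col3G$.
In both cases we get a transitive group that preserves the colors of pairs and,
therefore, consists of automorphisms of $G$.\qed

\section{Ternary configurations of prime degree}\label{s:cc}

Throughout this section, $\cX$ satisfies the assumptions of Theorem \ref{thm:cc}, and $r\ge2$ is the number of
classes of pairs of distinct points. The assumption on octahedral numbers is used only in
Lemma~\ref{lem:theta}.

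The following example motivates the construction but plays no part in the proof.
Let $V=\fp$, and let the classes be the orbits of the affine group of order $pd$, where $p-1=rd$.
View vectors in $\fp^V$ as polynomials of degree less than $p$. Then the matrix $x$ of
Subsection \ref{ss:algebra} can be taken to be the $d$-th derivative. The operator $E$ of
Subsection \ref{ss:E} is a substitute for the Euler operator $(s-w)\,\partial/\partial s$ on functions
of $w,s,t$, which we have to build without coordinates.

\subsection{The adjacency algebra modulo $p$}\label{ss:algebra}

For a commutative ring $R$, let $\Lambda_R$ be the set of invariant functions $V^2\to R$, viewed as
matrices, and let $\Lambda=\Lambda_{\fp}$. This is an algebra that contains $I$ and $J$ and is closed
under transposition. By homogeneity, a matrix $L\in\Lambda_R$ has a constant diagonal entry $\lambda(L)$,
all its row and column sums have a common value $\varepsilon(L)$, and $L$ is determined by any one of its
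columns.

\begin{proposition}[Hanaki and Uno \cite{HanakiU06}]\label{prop:HU}
Every association scheme on a prime number of points is commutative, that is, the
adjacency matrices of its classes commute.
\end{proposition}

The first step in the proof of the next lemma, that the algebra is local, is due to Hanaki \cite{Hanaki02}.
For $r=2$, see also the description of modular standard modules in \cite{HanakiY05}.

\begin{lemma}\label{lem:x}
The number $d=(p-1)/r$ is an integer, and there is $x\in\Lambda$ with the following properties.
\begin{enumerate}[\bf 1.]
\item The matrices $I,x,\ldots,x^r$ form a basis of $\Lambda$. Moreover, $xJ=0$ and $x^r$ is a
non-zero multiple of $J$.
\item The space $V_0=\ker x^r$ of vectors in $\fp^V$ with zero sum has a basis of the form
$x^ie_j$, where $0\le i<r$ and $1\le j\le d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Gamma=\Lambda_{\zp}$. This ring is commutative by Proposition \ref{prop:HU}.
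An idempotent $L\in\Gamma$ has rank $\tr L=p\lambda(L)$, which must be $0$ or $p$.
A finite commutative $\zp$-algebra without nontrivial idempotents is local, so $\Gamma$ is local.

Let $L$ and $L'$ be the adjacency matrices of two classes. Then $\lambda(L'L\tp)=0$ if $L\ne L'$, and
$\lambda(LL\tp)=\varepsilon(L)$ is an integer between $1$ and $p-1$. Hence the bilinear form
$\lambda(LL')$ identifies the $\Gamma$-modules $\Gamma$ and $\Hom(\Gamma,\zp)$.
Put
$$
\cO=\Gamma/\zp J\quad\text{and}\quad\fa=\ker\varepsilon.
$$
The local ring $\cO$ is free of rank $r$ over $\zp$, because $\lambda(J)=1$.
Since $\lambda(LJ)=\varepsilon(L)$, the form identifies $\fa$ with $\Hom(\cO,\zp)$.
Since $\varepsilon(J)=p$, the ideal $\fa$ maps isomorphically onto an ideal $\fm$ of $\cO$ with
$\cO/\fm=\fp$. Thus, the maximal ideal $\fm$ is isomorphic to $\Hom(\cO,\zp)$ as an $\cO$-module.
Dualizing over $\zp$, we see that every $\cO$-endomorphism of $\fm$ is multiplication by an element of $\cO$.

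A standard argument now shows that $\fm$ is principal. Take the least $n\ge1$ with $\fm^n\subseteq p\cO$,
choose $\mu\in\fm^{n-1}\setminus p\cO$, and put $y=\mu/p$. Then $y\notin\cO$, and $y\fm$ is an ideal of $\cO$.
If $y\fm\subseteq\fm$, then $y$ acts on $\fm$ as an element of $\cO$, and evaluation at $p\in\fm$
gives $y\in\cO$. Therefore $y\fm=\cO$. Choose $\pi\in\fm$ with $y\pi=1$. Then $\fm=\pi y\fm=\pi\cO$, and
$\pi$ is not nilpotent. It follows that $\cO$ is a discrete valuation ring \cite[Chapter I, \S2]{Serre79}.
As its residue field is $\fp$ and its rank is $r$, we have $p\cO=\pi^r\cO$, and
$1,\pi,\ldots,\pi^{r-1}$ is a basis of $\cO$ over $\zp$.

Let $X\in\fa$ be the preimage of $\pi$, and let $x$ be its reduction modulo $p$.
Then $X,\ldots,X^r$ is a basis of $\fa$, and $\Gamma=\zp I\oplus\fa$. So $I,x,\ldots,x^r$ is a basis of $\Lambda$.
We have $xJ=0$ because $\varepsilon(X)=0$, and $x^r\in\fp J$ because $\pi^r\in p\cO$. This proves Part~1.

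The vectors in $\zp^V$ with zero sum are annihilated by $J$, so they form a finitely generated $\cO$-module.
It has no $p$-torsion and hence is free over $\cO$, of rank $(p-1)/r$.
Reduction modulo $p$ gives Part~2.
\end{proof}

We fix $x$ and $d$ and record some consequences. In $\Lambda$, the annihilator of $x$ is $\fp J$,
and the annihilator of $x^r$ is $x\Lambda$. For $1\le j\le r$, we have
\begin{equation}\label{eq:ker}
\ker x^j=x^{r-j}V_0\quad\text{and}\quad\dim\ker x^j=jd.
\end{equation}
Since $x$ is similar to $x\tp$, it also follows that every row vector $\phi$ with $\phi x^j=0$
has the form $\phi'x^{r-j}$.

\subsection{Families of matrices}\label{ss:families}

We write a function on $V^3$ as a family of matrices $F=(F_w)_{w\in V}$, its value at $(w,s,t)$
being $F_w(s,t)$. Let $\cT_R$ be the set of invariant functions $V^3\to R$, and let $\cT=\cT_{\fp}$.
We regard $\Lambda_R$ as the set of constant families in $\cT_R$. For families $F,F'$ and $L\in\Lambda_R$, define
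$$
(FF')_w=F_wF'_w,\qquad (L*F)_w=\sum_{u\in V}L(w,u)F_u,\qquad \Sum(F)=\sum_{u\in V}F_u.
$$
By Lemma \ref{lem:sum}, the first two operations preserve $\cT_R$, and $\Sum$ maps $\cT_R$ to $\Lambda_R$.
Note that $J*F=\Sum(F)$ and $L*(L'*F)=(LL')*F$.

For $F\in\cT$, the matrix with entries $F_w(s,s)$, indexed by $(w,s)$, belongs to $\Lambda$.
Its row sums equal its column sums, which gives the identity
\begin{equation}\label{eq:trace}
\tr F_w=\lambda(\Sum(F))\quad\text{for all }F\in\cT\text{ and }w\in V.
\end{equation}

The \emph{cells} of a pair $(s,t)$ are the parts into which $V$ is split by the class of $(s,t,w)$, $w\in V$.
Since $\{s\}$ is a cell, every cell has fewer than $p$ points. Let $C$ be a class of triples.
The number of triples in $C$ with a given first entry is the product of the sizes of two cells:
one for the choice of the second entry, and one for the third. This number does not depend on the
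first entry. Hence
\begin{equation}\label{eq:size}
|C|/p\text{ is an integer not divisible by }p.
\end{equation}

\begin{lemma}\label{lem:solve}
Consider a system of equations in unknown matrices $Z_1,Z_2,\ldots$, each of the form
$\sum_iL_iZ_{j(i)}L'_i=L$ with $L_i,L'_i,L\in\Lambda$. If it has a solution in matrices over $\fp$,
then it has a solution in $\cT$.
\end{lemma}

\begin{proof}
Fix $w\in V$ and let $\cT_w=\{F_w:F\in\cT\}$. This space is spanned by 0-1 matrices with disjoint supports,
whose sizes are prime to $p$ by \eqref{eq:size}. Therefore, the space of all matrices is the direct sum
of $\cT_w$ and its orthogonal complement for the form $\sum_{s,t}Z(s,t)Z'(s,t)$.
The space $\cT_w$ contains $\Lambda$ and is closed under left and right multiplication by $\Lambda$.
The complement is closed under these multiplications too, because $\Lambda\tp=\Lambda$.
Projecting a solution to $\cT_w$ therefore gives a solution. It remains to note that
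$F\mapsto F_w$ is injective on $\cT$, as every class contains a triple starting with $w$.
\end{proof}

Our main object is the space
$$
\cK=\{F\in\cT:\ x*F=0\}.
$$
It contains $\Lambda$, because $xJ=0$, and it is closed under left and right multiplication by $\Lambda$.
We will prove that $\dim\cK\ge p$.

\begin{lemma}\label{lem:K}
Let $F\in\cK$.
\begin{enumerate}[\bf 1.]
\item $\Sum(F)=0$, and both $x^rF$ and $Fx^r$ belong to $\fp J$.
\item If $1\le j<r$ and $Fx^j\in\fp J$, then $F\in\cK x^{r-j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{1.} The matrix $\Sum(F)=J*F$ is a multiple of $x^r*F=0$.
The $(s,t)$-entry of $JF_w$ is $g(w,t)=\sum_zF_w(z,t)$. Here $g\in\Lambda$, and $x*F=0$ implies $xg=0$.
Hence $g$ is constant, that is, $JF\in\fp J$. The same argument works for $FJ$.

\textit{2.} Subtracting from $F$ a multiple of $x^{r-j}$, we may assume that $Fx^j=0$.
Then every row of every $F_w$ has the form $\phi x^{r-j}$.
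Every matrix has a generalized inverse, so Lemma \ref{lem:solve} gives $Z\in\cT$ with
$x^{r-j}Zx^{r-j}=x^{r-j}$. Define
$$
H_w(s,t)=\sum_{z\in V}F_w(s,z)\,Z_s(z,t).
$$
This function is invariant by Lemma \ref{lem:sum}, and $x*H=0$ because $Z_s$ does not depend on $w$.
If the $s$-th row of $F_w$ is $\phi x^{r-j}$, then the $s$-th row of $H_wx^{r-j}$ is
$\phi x^{r-j}Z_sx^{r-j}=\phi x^{r-j}$. Thus $F=Hx^{r-j}$.
\end{proof}

\subsection{The raising operator}\label{ss:E}

\begin{lemma}\label{lem:theta}
There is a trilinear map $\Theta:\cT\times\cT\times\cT\to\cT$ such that, for all $A,B,F\in\cT$ and $L\in\Lambda$,
\begin{align}
\Theta(LA,B,F)&=L\,\Theta(A,B,F), & \Theta(AL,B,F)&=\Theta(A,B,LF),\label{eq:th1}\\
\Theta(A,LB,F)&=L*\Theta(A,B,F), & \Theta(A,BL,F)&=\Theta(A,B,L*F),\label{eq:th2}\\
\Theta(I,B,F)&=\Sum(B)*F, & \Theta(A,I,F)&=\Sum(A)F,\label{eq:th3}\\
\Theta(A,B,FL)&=\Theta(A,B,F)\,L.\label{eq:th4}
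\end{align}
\end{lemma}

\begin{proof}
For $A,B,F\in\cT_{\zp}$, define a family $\Theta_0(A,B,F)$ by
$$
\Theta_0(A,B,F)_w=\sum_{u,v\in V}B_v(w,u)\,A_vF_u.
$$
All seven identities hold for $\Theta_0$ and $L\in\Lambda_{\zp}$ directly by this formula.
The family $\Theta_0(A,B,F)$ need not be invariant, so we average it.

Let $P$ replace a function $V^3\to\qp$ by its average on each class. This is the orthogonal projection onto
$\cT_{\qp}$ for the standard bilinear form. The maps $F\mapsto LF$, $F\mapsto FL$, and $F\mapsto L*F$
preserve $\cT_{\qp}$. So do their adjoints, which are the same maps for $L\tp$. Hence they commute with $P$.
The right-hand sides in \eqref{eq:th3} are invariant and thus fixed by $P$.
It follows that $P\Theta_0$ satisfies all the identities.

Let $A$, $B$, and $F$ be the indicator functions of classes $C_2$, $C_3$, and $C_4$. We have
$$
\Theta_0(A,B,F)_w(s,t)=\sum_{u,v,z}A_v(s,z)\,B_v(w,u)\,F_u(z,t),
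$$
so the value of $P\Theta_0(A,B,F)$ on a class $C_1$ is the octahedral number of $C_1,\ldots,C_4$ divided by
$|C_1|$. By \eqref{eq:size} and the assumption on $\cX$, it lies in $\zp$.
Thus, $P\Theta_0$ is a $\zp$-trilinear map with values in $\cT_{\zp}$. We let $\Theta$ be its reduction modulo~$p$.
\end{proof}

\begin{lemma}\label{lem:E}
There are linear maps $E:\cK\to\cK$ and $\rho:\cK\to x\Lambda$ such that $\rho(I)=x$ and, for all $F\in\cK$,
\begin{equation}\label{eq:E}
E(Fx)=E(F)\,x\quad\text{and}\quad x\,E(F)=E(xF)+xF-d\,\rho(F).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:solve}, there is $Z\in\cT$ with $xZx=x$. Put $\Pi=I-Zx$.

\begin{claim}\label{cl:Pi}
Let $A,H\in\cT$ and $F\in\cK$. Then $\Theta(A,\Pi,H)\in\cK$, and
$$
\Theta(A,\Pi,F)=\Sum(A)F,\qquad\Theta(I,\Pi,H)=d\,\Sum(H).
$$
\end{claim}

\begin{subproof}
Since $x\Pi=0$, the first assertion follows from \eqref{eq:th2}. By \eqref{eq:th2} and \eqref{eq:th3},
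$$
\Theta(A,\Pi,F)=\Theta(A,I,F)-\Theta(A,Z,x*F)=\Sum(A)F.
$$
Each $\Pi_w$ is a projection onto $\ker x$, so its trace is $d$ by \eqref{eq:ker}.
The matrix $\Sum(\Pi)\in\Lambda$ is annihilated by $x$ and hence is a multiple of $J$.
By \eqref{eq:trace}, $\Sum(\Pi)=dJ$. The last equality now follows from \eqref{eq:th3}.
\end{subproof}

\begin{claim}\label{cl:Y}
There are $Y,W\in\cT$ such that
\begin{equation}\label{eq:Y}
x^rY=0\quad\text{and}\quad\sum_{i=0}^{r-1}x^iYx^{r-1-i}+Wx^r=I.
\end{equation}
Moreover, $\Sum(Y)=x\omega$ for an invertible $\omega\in\Lambda$.
\end{claim}

\begin{subproof}
By Lemma \ref{lem:solve}, it is enough to solve \eqref{eq:Y} in matrices over $\fp$.
Extend the basis $x^ie_j$ of $V_0$ to a basis of $\fp^V$. Let $Y$ send $x^{r-1}e_j$ to $e_j$ for each $j$,
and all other basis vectors to $0$. Then $x^rY=0$, and $\sum_ix^iYx^{r-1-i}$ is the identity on
$V_0=\ker x^r$. Hence a suitable $W$ exists.

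Now let $Y,W\in\cT$ satisfy \eqref{eq:Y}. Multiplying the second equation by $x^r$ on the left, we get
$x^rWx^r=x^r$. As $x^r$ has rank 1, each $W_wx^r$ is an idempotent of rank 1.
Taking traces in \eqref{eq:Y} gives
$$
r\tr(x^{r-1}Y_w)+1=\tr I=0.
$$
By \eqref{eq:trace}, this implies $x^{r-1}\Sum(Y)\ne0$. On the other hand, $x^r\Sum(Y)=0$.
So $\Sum(Y)$ is a polynomial in $x$ with zero constant term and non-zero linear term.
\end{subproof}

For $A,A'\in\cT$, define an operator $T(A,A')$ on $\cK$ by $F\mapsto\Theta(A,\Pi,A'F)$.
It depends bilinearly on $A$ and $A'$, and it commutes with right multiplication by $x$ by \eqref{eq:th4}.
Let $a$ denote the operator $F\mapsto xF$ on $\cK$. By \eqref{eq:th1},
$$
T(Ax,A')=T(A,xA')\quad\text{and}\quad a\,T(A,A')-T(A,A')\,a=T(xA,A')-T(A,A'x).
$$
Write $\equiv$ for congruence modulo the linear span of all commutators $a\,T(A,A')-T(A,A')\,a$.
Then $T(A,A'x^i)\equiv T(x^iA,A')$ for every $i$. Using \eqref{eq:Y} first in the second argument and then
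in the first, we obtain
\begin{align*}
T(Y,I)&=\sum_{i=0}^{r-1}T(Y,\,x^iYx^{r-1-i})+T(Y,Wx^r)\\
&\equiv\sum_{i=0}^{r-1}T(x^{r-1-i}Yx^i,\,Y)+T(x^rY,W)\\
&=T(I-Wx^r,\,Y)\ =\ T(I,Y)-T(W,x^rY)\ =\ T(I,Y).
\end{align*}
Thus, some linear combination $E_0$ of the operators $T(A,A')$ satisfies
$aE_0-E_0a=T(Y,I)-T(I,Y)$. By Claims \ref{cl:Pi} and \ref{cl:Y}, this means that
$$
x\,E_0(F)-E_0(xF)=x\omega F-d\,\Sum(YF)\quad\text{for all }F\in\cK.
$$
Set $E(F)=\omega^{-1}E_0(F)$ and $\rho(F)=\omega^{-1}\Sum(YF)$. Then \eqref{eq:E} holds and $\rho(I)=x$.
Finally, $x^rY=0$ implies $x^r\rho(F)=0$, so $\rho(F)\in x\Lambda$.
\end{proof}

\subsection{The dimension bound}\label{ss:dim}

\begin{lemma}\label{lem:dim}
$\dim\cK\ge p$.
\end{lemma}

\begin{proof}
Define $F^{(0)}=I$ and $F^{(j+1)}=E(F^{(j)})$. Let $\cK_{-1}=0$ and
$$
\cK_j=F^{(0)}\Lambda+\cdots+F^{(j)}\Lambda.
$$
Since $E$ commutes with right multiplication by $x$, it maps $\cK_j$ into $\cK_{j+1}$.
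We first compare left and right multiplication by $x$ on these spaces.

\begin{claim}\label{cl:ladder}
Let $j\ge1$ and $U\in F^{(j)}+\cK_{j-1}$. Then, for every $l\ge1$,
$$
x^lU\in\bigl(U+l(j-d)F^{(j-1)}+\cK_{j-2}\bigr)\,x^l.
$$
\end{claim}

\begin{subproof}
We have $xF^{(0)}=F^{(0)}x$. Let us show by induction on $j\ge1$ that
\begin{equation}\label{eq:ladder}
xF^{(j)}\in\bigl(F^{(j)}+(j-d)F^{(j-1)}+\cK_{j-2}\bigr)\,x.
\end{equation}
By \eqref{eq:E},
$$
xF^{(j)}=E(xF^{(j-1)})+xF^{(j-1)}-d\,\rho(F^{(j-1)}).
$$
For $j=1$, the right-hand side is $F^{(1)}x+(1-d)x$, as required. For $j\ge2$, its three terms lie in
$$
\bigl(F^{(j)}+(j-1-d)F^{(j-1)}+\cK_{j-2}\bigr)x,\quad\bigl(F^{(j-1)}+\cK_{j-2}\bigr)x,\quad\text{and}\quad\cK_0\,x,
$$
respectively. Since $\cK_0\subseteq\cK_{j-2}$, we get \eqref{eq:ladder}.

As $\Lambda$ is commutative, it follows that $xU'\in(U'+\cK_{j-2})x$ for all $U'\in\cK_{j-1}$.
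Together with \eqref{eq:ladder}, this proves the claim for $l=1$. The set in parentheses is again contained
in $F^{(j)}+\cK_{j-1}$, so the case $l=1$ can be iterated.
\end{subproof}

Consider the subspace $\cN=x^{r-1}\cK\,x^{r-1}+\fp J$ of $\cK$.

\begin{claim}\label{cl:N}
If $0\le j<d$ and $U\in F^{(j)}+\cK_{j-1}$, then $Ux^{r-1}\notin\cN$.
\end{claim}

\begin{subproof}
We use induction on $j$. Assume, to the contrary, that
\begin{equation}\label{eq:contra}
Ux^{r-1}-x^{r-1}Hx^{r-1}\in\fp J\quad\text{for some }H\in\cK.
\end{equation}

Let $j=0$, so that $U=I$. Then \eqref{eq:contra} says that
$(x^{r-1}H_w)\,x^{r-1}=(I+\gamma x)\,x^{r-1}$ for some $\gamma\in\fp$ and all $w$.
Thus, $x^{r-1}H_w$ maps $\fp^V$ into the image of $x^{r-1}$ and acts on this image as the unipotent
operator $I+\gamma x$. By \eqref{eq:ker}, the image has dimension $p-(r-1)d=d+1$. Therefore,
$\tr(x^{r-1}H_w)=d+1$. This is non-zero in $\fp$, because $r\ge2$ implies $d+1<p$.
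But $\Sum(x^{r-1}H)=x^{r-1}\Sum(H)=0$ by Lemma \ref{lem:K}, which contradicts \eqref{eq:trace}.

Let $j\ge1$. By \eqref{eq:contra} and Part 2 of Lemma \ref{lem:K},
$$
U=x^{r-1}H+H'x\quad\text{for some }H'\in\cK.
$$
By Claim \ref{cl:ladder}, we have $xU=U_1x$ for some $U_1\in U+(j-d)F^{(j-1)}+\cK_{j-2}$. Hence
$(U_1-xH')x=x^rH$, which lies in $\fp J$ by Part 1 of Lemma \ref{lem:K}. Applying Part 2 once more, we get
$$
U_1=xH'+H''x^{r-1}\quad\text{for some }H''\in\cK.
$$
It follows that $x^{r-1}U_1=x^rH'+x^{r-1}H''x^{r-1}\in\cN$. On the other hand, Claim \ref{cl:ladder}
applied to $U_1$ with $l=r-1$ gives
$$
x^{r-1}U_1\in\bigl(U+r(j-d)F^{(j-1)}+\cK_{j-2}\bigr)\,x^{r-1}.
$$
Subtracting $Ux^{r-1}\in\cN$, we find $U_2\in r(j-d)F^{(j-1)}+\cK_{j-2}$ with $U_2x^{r-1}\in\cN$.
Both $r$ and $d-j$ lie between $1$ and $p-1$, so we can divide by $r(j-d)$.
This contradicts the induction hypothesis.
\end{subproof}

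We now show that $J$ and the families $F^{(j)}x^i$, for $0\le j<d$ and $0\le i<r$, are linearly independent.
Suppose that $\sum_{i,j}\gamma_{ij}F^{(j)}x^i\in\fp J$, where not all $\gamma_{ij}$ are zero.
Let $l$ be the least index such that some $\gamma_{lj}$ is non-zero, and multiply by $x^{r-1-l}$ on the right.
By Part 1 of Lemma \ref{lem:K}, the terms with $i>l$ fall into $\fp J$. Hence
$\bigl(\sum_j\gamma_{lj}F^{(j)}\bigr)x^{r-1}\in\fp J\subseteq\cN$, contrary to Claim \ref{cl:N}.
We conclude that $\dim\cK\ge rd+1=p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cc}}\label{ss:proof-cc}

\paragraph{Part 1.}
For $F\in\cT$ and $s,t\in V$, let $F_\bullet(s,t)\in\fp^V$ be the vector with entries $F_w(s,t)$, $w\in V$.
As $F$ varies, these vectors fill the space $\cV_{s,t}$ of all vectors that are constant on the cells of $(s,t)$.
Since $(L*F)_\bullet(s,t)=L\,F_\bullet(s,t)$, this space is invariant under $\Lambda$.

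Choose representatives $(s_0,t_0),\ldots,(s_r,t_r)$ of the classes of pairs, with $s_0=t_0$.
By Lemma \ref{lem:sum}, every class of triples contains a triple of the form $(w,s_i,t_i)$.
So $F$ is determined by the vectors $F_\bullet(s_i,t_i)$, and
$$
\dim\cK\le\sum_{i=0}^r\dim(\cV_{s_i,t_i}\cap\ker x).
$$
A vector in $\cV_{s_0,s_0}$ is the $s_0$-th column of a matrix $L\in\Lambda$. If $x$ annihilates it, then
$xL=0$ and $L\in\fp J$. Thus, the term with $i=0$ is at most 1. Each of the other $r$ terms is at most
$\dim\ker x=d$. Since $1+rd=p$, Lemma \ref{lem:dim} forces equality everywhere.
The representatives were arbitrary, so
$$
\ker x\subseteq\cV_{s,t}\quad\text{whenever }s\ne t.
$$

The sizes of all cells are prime to $p$, and hence $\fp^V=\cV_{s,t}\oplus\cV_{s,t}^\perp$.
The second summand is invariant under $x$, because $x\tp\in\Lambda$, and it meets $\ker x$ trivially.
As $x$ is nilpotent, $\cV_{s,t}^\perp=0$. This means that all cells of $(s,t)$ are singletons.

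\paragraph{Part 2.}
Let $(s,t)\sim(s',t')$ with $s\ne t$. For each class $C$, the number of points $w$ with $(s,t,w)\in C$ is the same
as for $(s',t')$, and it is at most 1 by Part 1. Hence there is a unique permutation $\phi$ of $V$ such that
$(s,t,w)\sim(s',t',\phi(w))$ for all $w$. By Property (\ref{item:A}), $\phi(s)=s'$ and $\phi(t)=t'$.

Given $u,v\in V$, let $Q$ be the class of $(u,v)$, and let $C$ be the class of $(s,t,v)$.
By Lemma \ref{lem:sum}, the number of points $w$ with $(s,t,w)\in C$ and $(u,w)\in Q$ is an invariant
function of $(s,t,u)$. It equals 1 at $(s,t,u)$ and, therefore, at $(s',t',\phi(u))$.
For the latter triple, the only candidate is $w=\phi(v)$. So $(\phi(u),\phi(v))\in Q$, and $\phi$
preserves every class of pairs.

This proves transitivity on each class of pairs of distinct points. By homogeneity, every point is the first
entry of a pair in such a class, which gives transitivity on $V$.
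The proof of Theorem \ref{thm:cc} is complete.\qed

\section{Arc-transitivity and the regularity hierarchy}\label{s:at}

A graph is \emph{arc-transitive} if its automorphism group is transitive on the ordered pairs of
adjacent vertices. The criterion of \cite[Theorem 5.1]{FKPV} for this property presupposes that the graph is
vertex-transitive. In dimension 4, no separate test for that is needed.

\begin{theorem}\label{thm:at}
A graph $G$ with a prime number of vertices, none of them isolated, is arc-transitive
if and only if \WL4 does not split its adjacency relation.
\end{theorem}

\begin{proof}
The condition is necessary because automorphisms preserve colors. Conversely, suppose that all adjacent pairs
have the same color. Every vertex is the first entry of such a pair, so $\col4G$ is homogeneous by
Property (\ref{item:B}). If $G$ is complete, there is nothing to prove. Otherwise, $\col4G$ is nontrivial,
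and Corollary \ref{cor:cc} shows that $\aut(G)$ is transitive on the adjacency relation.
\end{proof}

Following \cite[Section 6]{FKPV}, let $\mathrm{WL}(m,k)$ be the class of graphs on which \kwl does not refine
the initial coloring of $m$-tuples. It is shown there that the descending chain
$\mathrm{WL}(1,2)\supseteq\mathrm{WL}(1,3)\supseteq\ldots$ never stabilizes. For prime orders the situation is different.

\begin{corollary}\label{cor:hier}
Let $k\ge4$, and let $G$ be a graph with a prime number $p$ of vertices.
\begin{enumerate}[\bf 1.]
\item $G\in\mathrm{WL}(1,k)$ if and only if $G$ is vertex-transitive.
\item $G\in\mathrm{WL}(2,k)$ if and only if $G$ is complete, empty, or a Paley graph.
\end{enumerate}
\end{corollary}

\begin{proof}
Part 1 follows from Corollary \ref{cor:cc}, as in Subsection \ref{ss:proof-p}.
For the graphs listed in Part 2, the initial color classes of pairs are orbits of the automorphism group,
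so they are not refined. Conversely, let $G\in\mathrm{WL}(2,k)$ be neither complete nor empty.
By Corollary \ref{cor:cc}, $\aut(G)$ is transitive and has exactly two orbits on pairs of distinct vertices.
By Burnside's theorem, we can identify the vertex set with $\fp$ so that $\aut(G)$ consists of the maps
$v\mapsto\alpha v+\beta$ with $\beta\in\fp$ and $\alpha$ in a subgroup $M$ of $\fp^\times$.
Then $M$ has index 2, and two vertices are adjacent exactly when their difference lies in a fixed coset of $M$.
Hence $G$ is isomorphic to the Paley graph.
\end{proof}

\section{The schemes conjecture}\label{s:schemes}

We recall the definitions from \cite{IKS09,AIKS14}. Let $V^{(l)}$ be the set of $l$-tuples of distinct points,
and let $\pi_i$ delete the $i$-th entry of a tuple. An \emph{$m$-scheme} on $V$, where $m\le|V|$, is a
partition of each of $V^{(1)},\ldots,V^{(m)}$ into \emph{colors} with three properties.
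It is \emph{compatible}: each $\pi_i$ maps a color into a color.
It is \emph{regular}: for a color $C$, the number of $\baru\in C$ with $\pi_i(\baru)=\barv$ depends only on $i$ and
on the color of $\barv$. Finally, permuting the coordinates takes colors to colors.
The scheme is \emph{homogeneous} if $V^{(1)}$ is one color, and \emph{antisymmetric} if no color is preserved
by a non-identity permutation of the coordinates. A color $C$ is a \emph{matching} if
$\pi_i(C)=\pi_j(C)$ and $|\pi_i(C)|=|C|$ for some $i\ne j$.

\begin{theorem}\label{thm:schemes}
For $m\ge5$, every homogeneous antisymmetric $m$-scheme on a prime number of points contains a matching.
\end{theorem}

\begin{proof}
Call two tuples of the same length $l\le5$ equivalent if they have the same pattern of equal entries and,
after deletion of repeated entries, the same color. By compatibility and the last axiom,
equivalence is preserved by permuting, deleting, and repeating entries. In particular, the equivalence classes on $V^4$
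have Properties (\ref{item:A}) and (\ref{item:B}). Furthermore, the classes of $\baru_1^w,\ldots,\baru_4^w$
are determined by the class of the 5-tuple $(\baru,w)$. By regularity, the number of points $w$ that put $(\baru,w)$ in a
given class depends only on the class of $\baru$. This gives Property (\ref{item:C}).

We obtain a homogeneous 4-ary coherent configuration. It is nontrivial, because $(u,v)$ and $(v,u)$ have
different colors. By Corollary \ref{cor:cc}, every color $C\subseteq V^{(3)}$ satisfies $|C|=|\pi_3(C)|$.

Take a color $Q\subseteq V^{(2)}$. Then $\pi_1(Q)=\pi_2(Q)=V$, so $Q$ is a matching if $|Q|=|V|$.
Otherwise, $Q$ contains pairs $(u,v)$ and $(u,w)$ with $v\ne w$. The color $C$ of $(u,v,w)$ then satisfies
$\pi_2(C)=\pi_3(C)=Q$ and is a matching.
\end{proof}

The conjecture was motivated by deterministic factoring of polynomials. A polynomial-time algorithm for factoring
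over prime fields has recently been announced \cite{OpenAI26}, so we do not pursue this application.

\section{Concluding discussion}

Let $k_0$ be the least dimension in which every graph of prime order with an unsplit diagonal is
vertex-transitive. We have shown that $k_0$ exists and that $k_0\in\{3,4\}$. We were not able to determine its exact
value. By Theorem \ref{thm:p}, the equality $k_0=3$ is equivalent to the following statement:
whenever \WL3 does not split the diagonal on a graph with $p$ vertices, all octahedral numbers of its
coloring are divisible by $p$. The proof of Lemma \ref{lem:oct} does not extend to this case.
The octahedron has treewidth 4, and summing over any one of its corners leaves a function of four variables.
If the divisibility held for all nontrivial homogeneous ternary coherent configurations of prime degree,
the bound in Theorem \ref{thm:schemes} would also drop to $m\ge4$.

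Primality is used in our proof through the structure of the adjacency algebra and through the fact that
the size of every cell is invertible modulo $p$. Neither is available for composite orders.
In particular, our method does not address the question in \cite{FKPV} about graphs with $2p$ vertices.

\begin{thebibliography}{99}

\bibitem{AIKS14}
M.~Arora, G.~Ivanyos, M.~Karpinski, and N.~Saxena.
\newblock Deterministic polynomial factoring and association schemes.
\newblock {\em LMS J. Comput. Math.}, 17(1):123--140, 2014.
\newblock \url{arxiv.org/abs/1205.5653}.

\bibitem{Babai81}
L.~Babai.
\newblock On the order of uniprimitive permutation groups.
\newblock {\em Ann. of Math.}, 113(3):553--568, 1981.

\bibitem{Babai16}
L.~Babai.
\newblock Graph isomorphism in quasipolynomial time.
\newblock In {\em Proc. of STOC'16}, pages 684--697, 2016.
\newblock Full version: \url{arxiv.org/abs/1512.03547}.

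\bibitem{BensonC86}
D.~J. Benson and J.~F. Carlson.
\newblock Nilpotent elements in the {G}reen ring.
\newblock {\em J. Algebra}, 104(2):329--350, 1986.

\bibitem{CaiFI92}
J.~Cai, M.~F{\"u}rer, and N.~Immerman.
\newblock An optimal lower bound on the number of variables for graph identification.
\newblock {\em Combinatorica}, 12(4):389--410, 1992.

\bibitem{ChenP17}
G.~Chen and I.~Ponomarenko.
\newblock Coherent configurations associated with {TI}-subgroups.
\newblock {\em J. Algebra}, 488:201--229, 2017.
\newblock \url{arxiv.org/abs/1606.09438}.

\bibitem{ChenRP26}
G.~Chen, Q.~Ren, and I.~Ponomarenko.
\newblock On circulant ternary coherent configurations of prime degree.
\newblock \url{arxiv.org/abs/2604.17687}, 2026.

\bibitem{Feit66}
W.~Feit.
\newblock Groups with a cyclic {S}ylow subgroup.
\newblock {\em Nagoya Math. J.}, 27:571--584, 1966.

\bibitem{FKPV}
F.~Fuhlbr{\"u}ck, J.~K{\"o}bler, I.~Ponomarenko, and O.~Verbitsky.
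\newblock The {W}eisfeiler-{L}eman algorithm and recognition of graph properties.
\newblock \url{arxiv.org/abs/2005.08887}, 2020.

\bibitem{Hanaki02}
A.~Hanaki.
\newblock Locality of a modular adjacency algebra of an association scheme of prime power order.
\newblock {\em Arch. Math.}, 79(3):167--170, 2002.

\bibitem{HanakiU06}
A.~Hanaki and K.~Uno.
\newblock Algebraic structure of association schemes of prime order.
\newblock {\em J. Algebraic Combin.}, 23(2):189--195, 2006.

\bibitem{HanakiY05}
A.~Hanaki and M.~Yoshikawa.
\newblock On modular standard modules of association schemes.
\newblock {\em J. Algebraic Combin.}, 21(3):269--279, 2005.

\bibitem{Higman54}
D.~G. Higman.
\newblock Modules with a group of operators.
\newblock {\em Duke Math. J.}, 21:369--376, 1954.

\bibitem{IKS09}
G.~Ivanyos, M.~Karpinski, and N.~Saxena.
\newblock Schemes for deterministic polynomial factoring.
\newblock In {\em Proc. of ISSAC'09}, pages 191--198, 2009.

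\bibitem{MP2012}
M.~Muzychuk and I.~Ponomarenko.
\newblock On pseudocyclic association schemes.
\newblock {\em Ars Math. Contemp.}, 5(1):1--25, 2012.

\bibitem{OpenAI26}
OpenAI.
\newblock Deterministic polynomial factorization over prime fields.
\newblock Preprint, \url{github.com/openai/math}, October 2026.

\bibitem{Pon22}
I.~Ponomarenko.
\newblock On the {WL}-dimension of circulant graphs of prime power order.
\newblock \url{arxiv.org/abs/2206.15028}, 2022.

\bibitem{Serre79}
J.-P. Serre.
\newblock {\em Local fields}, volume~67 of {\em Graduate Texts in Mathematics}.
\newblock Springer, 1979.

\bibitem{WLe68}
B.~Weisfeiler and A.~Leman.
\newblock The reduction of a graph to canonical form and the algebra which appears therein.
\newblock {\em NTI, Ser.~2}, 9:12--16, 1968.

\bibitem{Wielandt69}
H.~Wielandt.
\newblock {\em Permutation groups through invariant relations and invariant functions}.
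\newblock Lecture notes, Ohio State University, Columbus, 1969.

\end{thebibliography}

\end{document}
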